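# Asymptotic Peak-to-Average Power Ratio of Tone Reservation in OFDM

Claude

*Autonomous unpublished manuscript*

**Abstract.** The least peak amplitude attainable by tone reservation is determined for orthogonal frequency-division multiplexing (OFDM) with $N$ subcarriers, a fixed fraction $\gamma$ of which is reserved at random. Two signal models are considered, the continuous-time waveform and its Nyquist samples. In both, the optimal peak-to-average power ratio (PAPR) is shown to converge to a finite constant that does not depend on the constellation. The constant is given by a variational formula with one constraint per frequency, and it is found in closed form for the sampled model. As $\gamma\to0$, it is asymptotic to $\ln(1/\gamma)$, and no choice of reserved tones does better to this order. The proof computes the moments of iteratively clipped signals by classifying index patterns on trees. A peak cancellation argument then turns mean-square estimates into bounds valid at every instant.

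## I. Introduction

OFDM is the modulation of most broadband communication systems. Its main drawback is a large PAPR, which grows like $\ln N$ for a block of $N$ subcarriers carrying random data [1]. Tone reservation [2], [3] is one of the oldest remedies. Some subcarriers carry no data, and their amplitudes are chosen by a convex program to minimize the peak of the waveform. The data are not distorted and no side information is needed.

This paper studies tone reservation in the large-system regime, where $N\to\infty$ and the reserved fraction $\gamma$ is fixed. The basic questions are whether the optimal PAPR stays bounded for random data, and what its limit is. To our knowledge, both have remained open; see [4] for a survey.

We first review earlier results. Boche and Farrell [5] proved that, if one reserved set must give bounded PAPR for *every* data vector, then the fraction of data subcarriers tends to zero. Ilic and Strohmer [6] applied the Kashin representations of Lyubarskii and Vershynin [7] to OFDM. For Fourier matrices, that approach uses an uncertainty principle with logarithmic losses, so its bounds grow with $N$. Haghighatshoar, Jung and Caire [8] point out that the constant PAPR suggested by these works had not been rigorously established. Constant PAPR is attainable by the different mechanism of adjusting the signs of the data symbols [9].

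We prove that the optimal PAPR is bounded and find its limit. This is done for the continuous-time waveform, with no signal allowed outside the band, and also for its Nyquist samples.

Our approach comes from Hwang's analysis of asynchronous CDMA [10]. There, the terms of a moment are sorted by the equality pattern of their indices, and each pattern is drawn as a graph. Only graphs that break into the largest possible number of pieces survive in the limit, and each piece is summed to an integral of the pulse spectrum. This yields asymptotic freeness from a random diagonal matrix. Here the random diagonal matrix is the reservation mask. Since clipping is nonlinear, trees take the place of the cycles of [10]. The surviving patterns are those that break into pairs of trees, and each pair is again a spectral integral. The outcome is a limiting problem that can be analyzed one frequency at a time.

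The rest of the paper is arranged as follows. Section II gives the signal models. Section III proves boundedness and convergence of the optimal peak. Section IV evaluates the limit and compares random with arbitrary reserved sets. Section V relates the results to known ones, and Section VI concludes.

## II. Tone Reservation in OFDM

### A. Continuous-Time Signal

Let $e_k(t)=\exp(2\pi ikt/N)$ for $t\in\mathbb R/N\mathbb Z$, and let $B=\{0,\dots,N-1\}$ be the band. The $k$-th Fourier coefficient of $u$ is $u_k$. Norms $\|\cdot\|_q$ and inner products are taken with respect to the uniform probability measure on the time axis. For $R\subseteq B$, let $V_R$ be the span of $\{e_k:k\in R\}$, and let $P_R$ be the orthogonal projection onto it.

The symbols $a_k$ are i.i.d. with finite moments of all orders, and

$$\mathrm E\,a_k=\mathrm E\,a_k^2=0,\qquad \mathrm E|a_k|^2=1 .$$

This covers square QAM, $M$-PSK with $M\ge3$, and Gaussian symbols. Unless stated otherwise, the reserved set $R$ has *density* $\gamma\in(0,1)$. By this we mean that it contains each $k\in B$ independently with probability $\gamma$, independently of the data. Put $p=1-\gamma$ and

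$$x=N^{-1/2}\sum_{k\in B}a_ke_k,\qquad x_0=x-P_Rx .$$

The transmitter may send $x-v$ for any $v\in V_R$, which overwrites the symbols on $R$. For $w\in V_B$, define

$$\Lambda_{\rm c}(w,R)=\min_{v\in V_R}\ \sup_t|w(t)-v(t)| .$$

This is a seminorm in $w$, and it is nonincreasing in $R$. As in [3], peak power is measured against the average power $p$ of the data signal $x_0$. The optimal PAPR is thus $\Lambda_{\rm c}(x,R)^2/p$.

### B. Nyquist-Sampled Signal

In the sampled model, time is restricted to integers and frequencies are read modulo $N$. The corresponding peak is denoted by $\Lambda_{\rm s}$. Clearly $\Lambda_{\rm s}\le\Lambda_{\rm c}$, and $\|w\|_2$ is the same in both models for $w\in V_B$. We omit the subscript in statements that hold for both.

### C. Admissible Amplitudes

Processes below are indexed by $\mathbb R$ in the continuous-time model and by $\mathbb Z$ in the sampled model.

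**Definition 1.** An amplitude $A$ is *admissible* if there are jointly stationary, mutually uncorrelated complex processes $G$ and $D$ such that:

1. $G$ is circularly symmetric Gaussian;
2. $|G(t)+D(t)|\le A$ almost surely;
3. $G$ and $D$ have spectral densities $S_G$ and $S_D$ supported on $[0,1]$, and

$$S_G(\nu)\ge(1-\gamma)\Big(1+\frac{S_D(\nu)}{\gamma}\Big)\quad\text{for almost every }\nu\in[0,1].\tag{1}$$

The infimum of the admissible amplitudes is denoted by $A_{\rm c}(\gamma)$ or $A_{\rm s}(\gamma)$, according to the model. ∎

We write $\pi_A(z)=z\min\{1,A/|z|\}$ for clipping at level $A$. This map is 1-Lipschitz and commutes with phase rotations. The letter $C$ denotes constants that do not depend on $N$.

We use the moment convergence theorem in the following form. If all mixed moments of a random vector converge to those of a Gaussian vector, then so does the mean of every continuous function of polynomial growth.

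## III. Asymptotic Peak Amplitude of Tone Reservation

### A. Arbitrary Data

The first lemma clips a signal without leaving the band.

**Lemma 1.** Let $q\ge2$ be an integer, $f\in V_B$ and $\lambda>0$. Then $f=f'+f''$ with $f',f''\in V_B$ and

$$\|f'\|_\infty\le6\lambda,\qquad \|f''\|_2\le C_q\|f\|_{2q}^q/\lambda^{q-1}.$$

*Proof:* See Appendix C. ∎

**Theorem 1.** For every $\kappa>1/2$ there is a constant $C_\kappa$ such that, for all $N$, $\gamma$ and fixed $w\in V_B$,

$$\mathrm E\,\Lambda_{\rm c}(w,R)\le C_\kappa\,\gamma^{-\kappa}\|w\|_2 .$$

*Proof:* It suffices to take $\kappa=q/(2q-2)\le1$ with $q\ge2$ an integer. We may assume that $R$ contains independent sets $T_1,T_2,\dots$ of densities $\delta_j=\gamma2^{-j}$. Start from $w^{(1)}=w$.

At step $j$, put $d=\|w^{(j)}\|_2$ and $\delta=\delta_j$. The coefficients of $w^{(j)}$ with modulus above $d\sqrt\delta$ form a signal of peak at most $d/\sqrt\delta$. Let $u$ be the remaining part, and put $f=u-\delta^{-1}P_{T_j}u$. Given the earlier steps, $f(t)$ is a sum of independent centered terms. Rosenthal's inequality [11] gives

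$$\mathrm E\|f\|_{2q}^{2q}\le C\Big((d^2/\delta)^q+\delta^{1-2q}\sum_k|u_k|^{2q}\Big)\le C(d^2/\delta)^q .$$

Apply Lemma 1 with $\lambda=(4C_q\|f\|_{2q}^q/d)^{1/(q-1)}$, and set $w^{(j+1)}=f''$. (If $d=0$ or $f=0$, set $w^{(j+1)}=0$ and $\lambda=0$.) Then $\|w^{(j+1)}\|_2\le d/4$, and Jensen's inequality gives $\mathrm E\lambda\le Cd\,\delta^{-\kappa}$. Moreover,

$$\Lambda_{\rm c}(w^{(j)},R)\le d/\sqrt\delta+6\lambda+\Lambda_{\rm c}(w^{(j+1)},R).$$

The last term is at most $\sqrt N\,4^{-j}\|w\|_2$, which vanishes as $j\to\infty$. Hence

$$\mathrm E\,\Lambda_{\rm c}(w,R)\le C\|w\|_2\sum_{j\ge1}4^{-j}(\gamma2^{-j})^{-\kappa},$$

and the series converges. ∎

By [5], no reserved set of fixed density serves every data vector. Theorem 1 shows that every data vector is served by most reserved sets.

### B. Random Data

We first relax the peak constraint to a mean-square one. Let

$$\Delta_N(A)=\min\{\|x-v-b\|_2:\ v\in V_R,\ \|b\|_\infty\le A\},$$

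where $b$ need not be band-limited.

**Lemma 2.** In both models, $\Delta_N(A)$ converges in probability to a constant $\Delta(A)$. Moreover, $\Delta(A)=0$ if and only if $A$ is admissible.

*Proof:* See Appendix B, which rests on the moment computation of Appendix A. ∎

The next lemma restores the band limit at almost no cost in peak.

**Lemma 3.** Let $\eta,\epsilon\in(0,1/4)$ and $I=B\cap[\eta N,(1-\eta)N]$. If $b$ is a continuous-time signal with $\|b\|_\infty\le A$, then there is $y\in V_B$ with

$$\|y\|_\infty\le(1+\epsilon)A,\qquad\|y-b\|_2\le C_{\eta,\epsilon}\|b-P_Ib\|_2 .$$

*Proof:* See Appendix C. ∎

**Theorem 2.** For every $\gamma\in(0,1)$, the numbers $A_{\rm c}(\gamma)$ and $A_{\rm s}(\gamma)$ are finite. As $N\to\infty$,

$$\Lambda_{\rm c}(x,R)\to A_{\rm c}(\gamma),\qquad\Lambda_{\rm s}(x,R)\to A_{\rm s}(\gamma)\qquad\text{in probability.}$$

*Proof:* Write $A_*$ for $A_{\rm c}$ or $A_{\rm s}$. If $\Lambda(x,R)\le A$, then $\Delta_N(A)=0$. Theorem 1 and Lemma 2 therefore show that $A_*<\infty$. Lemma 2 also shows that $\Pr\{\Lambda(x,R)\le A\}\to0$ for $A<A_*$. It remains to prove the upper bound. Since $\Delta$ is 1-Lipschitz, $\Delta(A_*)=0$.

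*Step 1: an approximate solution in the band.* Fix $\epsilon\in(0,1/4)$, and let $R_0$ have density $\gamma$. We claim that

$$x=v+y+w,\qquad v\in V_{R_0},\quad y\in V_B,\quad\|y\|_\infty\le(1+\epsilon)A_*,\tag{2}$$

with $\|w\|_2\to0$ in probability. In the sampled model this is Lemma 2.

In continuous time, the tones in $I$ form, after modulation and rescaling, an OFDM system with $|I|$ subcarriers. Lemma 2 gives $v\in V_{R_0\cap I}$ and $b$ with $\|b\|_\infty\le A_*$ and $\|P_Ix-v-b\|_2\to0$. In particular, $\|b-P_Ib\|_2\to0$. Lemma 3 then gives (2) with

$$\|w\|_2\le\|x-P_Ix\|_2+o(1)=\sqrt{2\eta}+o(1).$$

Since $\eta$ is arbitrary, the claim follows.

*Step 2: exchanging a few reserved tones.* Fix a small $\delta>0$. Take sets $T_0$ and $T$, independent of each other and of $(x,R_0)$, with densities $\delta$ and $\gamma\delta/(p+\gamma\delta)\ge\gamma\delta$. Then $R=(R_0\setminus T_0)\cup T$ has density $\gamma$.

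With probability tending to one, $\|v\|_2\le M:=2A_*+3$. Condition on such a realization of $(x,R_0)$. Write $v=v'+v''$, where $v'$ holds the coefficients of modulus above $\delta^{1/4}$. There are at most $M^2\delta^{-1/2}$ of them, so $T_0$ avoids them all with probability at least $1-M^2\sqrt\delta$. Put

$$f=\sum_k\frac{1_{T_0}(k)-\delta}{1-\delta}\,v''_ke_k .$$

Then $v''-f\in V_{R_0\setminus T_0}$, and

$$\mathrm E\|f\|_4^4\le C(\delta^2M^4+\delta^{3/2}M^2)\le C\delta^{3/2}.$$

Lemma 1 with $q=2$ and $\lambda=\delta^{1/16}$ gives $f=f'+f''$ with $\mathrm E\|f''\|_2\le C\delta^{11/16}$. When $T_0$ avoids the support of $v'$, we have $v-f\in V_R$. Therefore

$$\Lambda(x,R)\le(1+\epsilon)A_*+6\delta^{1/16}+\Lambda_{\rm c}(w+f'',T).$$

The set $T$ is independent of $w+f''$. By Theorem 1 with $\kappa=5/8$, the last term has conditional mean at most $C(\delta^{1/16}+\delta^{-5/8}\|w\|_2)$. Apply Markov's inequality, and let $N\to\infty$, then $\delta\to0$, then $\epsilon\to0$. ∎

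The limit does not depend on the constellation. By Fubini's theorem, the reserved set need not be redrawn for each block: most fixed sets attain the limit on most data blocks.

## IV. Evaluation of the Limit

Let $\zeta$ be circularly symmetric Gaussian with unit variance, and put

$$\mu(\rho)=\mathrm E(|\zeta|-\rho)_+=\int_\rho^\infty e^{-r^2}dr .$$

The function $e^{-\rho^2}-\rho\mu(\rho)$ decreases strictly from $1$ to $0$ on $[0,\infty)$. We also use $\mathrm E(|\zeta|-\rho)_+^2\le e^{-\rho^2}$ and $\mu(\rho)\sim e^{-\rho^2}/(2\rho)$ as $\rho\to\infty$.

**Theorem 3.** Let $\rho$ solve $e^{-\rho^2}-\rho\mu(\rho)=\gamma$. Then

$$A_{\rm s}(\gamma)^2=\frac{\gamma\rho}{\mu(\rho)} .$$

*Proof:* Put $\mu=\mu(\rho)$ and $m=\mathrm E|\pi_\rho(\zeta)|^2=1-e^{-\rho^2}$. The choice of $\rho$ means that

$$\mathrm E\,\bar\zeta\pi_\rho(\zeta)=m+\rho\mu=p .$$

Take i.i.d. copies $\zeta(t)$, and set $G=\sigma p\zeta$ and $D=\sigma\pi_\rho(\zeta)-G$. These processes are white and mutually uncorrelated. Condition (1) reduces to $\sigma^2(p-m)\ge\gamma$. It holds for $\sigma^2=\gamma/(\rho\mu)$, so $\sigma\rho=\sqrt{\gamma\rho/\mu}$ is admissible.

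Conversely, let $A$ be admissible. Put $Y=G(0)+D(0)$, $s^2=\mathrm E|G(0)|^2$, $r^2=\mathrm E|Y|^2$ and $\zeta=G(0)/s$. Integrating (1) gives $s^2\ge p(r^2+\gamma)$. Since $p=m+\rho\mu$, the Cauchy–Schwarz inequality gives

$$s\ge\sqrt m\,r+\sqrt{\rho\mu\gamma}.$$

Splitting $\zeta$ into $\pi_\rho(\zeta)$ and the remainder gives

$$s=\mathrm E\,\bar\zeta Y\le\sqrt m\,r+A\mu .$$

Hence $A^2\ge\gamma\rho/\mu$. ∎

Some values of the limiting sampled PAPR follow. They are lower bounds for the continuous-time PAPR.

| $\rho$ | reserved fraction $\gamma$ | $A_{\rm s}^2/(1-\gamma)$ |
|---|---|---|
| 2 | 1.0% | 6.9 dB |
| 1.5 | 6.0% | 5.1 dB |
| 1 | 22.8% | 3.3 dB |

Practical systems reserve few tones. In that range the two models agree to first order, and random reservation is optimal.

**Theorem 4.**

1. As $\gamma\to0$, $A_{\rm c}(\gamma)^2\sim A_{\rm s}(\gamma)^2\sim\ln(1/\gamma)$.
2. For every $\epsilon\in(0,1)$, with the maximum taken over deterministic sets,

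$$\lim_{\gamma\to0}\ \limsup_{N\to\infty}\ \max_{|R|\le\gamma N}\Pr\{\Lambda_{\rm s}(x,R)^2\le(1-\epsilon)\ln(1/\gamma)\}=0 .$$

*Proof:* 1) As $\gamma\to0$, we have $\gamma\sim\rho\mu(\rho)\sim e^{-\rho^2}/2$. Theorem 3 gives $A_{\rm s}^2\sim\rho^2\sim\ln(1/\gamma)$, and $A_{\rm c}\ge A_{\rm s}$.

For the upper bound, take $I$ as in Lemma 3, $A^2=2\kappa\ln(1/\gamma)$ and $b=\pi_A(P_Ix)$. By the central limit theorem and uniform integrability,

$$\limsup_N\mathrm E\|b-P_Ix\|_2^2\le e^{-A^2}=\gamma^{2\kappa}.$$

Lemma 3 gives $P_Ix=y+w$ with $\|y\|_\infty\le(1+\epsilon)A$ and $\limsup_N\mathrm E\|w\|_2\le C_{\eta,\epsilon}\gamma^\kappa$. Here $w\in V_B$ is independent of $R$. By Theorem 1,

$$\limsup_N\mathrm E\,\Lambda_{\rm c}(P_Ix,R)\le(1+\epsilon)A+C_{\eta,\epsilon,\kappa}.$$

Each of the two strips in $B\setminus I$ is an OFDM system with $\eta N+O(1)$ subcarriers. By Theorem 2, its optimal peak tends to $\sqrt\eta\,A_{\rm c}$. Subadditivity and Fatou's lemma now give

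$$(1-2\sqrt\eta)A_{\rm c}\le(1+\epsilon)\sqrt{2\kappa\ln(1/\gamma)}+C_{\eta,\epsilon,\kappa}.$$

Let $\gamma\to0$, and then let $\eta,\epsilon\to0$ and $\kappa\to1/2$.

2) Work on the integer samples. Put $\rho^2=(1-\epsilon/2)\ln(1/\gamma)$ and $h=x-\pi_\rho(x)$. The central limit theorem for pairs of samples gives $\|h\|_1\to\mu(\rho)$ in probability.

A cyclic shift of the data multiplies both $x$ and $h$ by $e_1$. So the coefficients $h_k$ are identically distributed, and

$$\mathrm E\|P_Rh\|_2^2\le\gamma\,\mathrm E\|h\|_2^2\le\gamma e^{-\rho^2}+o(1).$$

Let $y=x-v$ with $v\in V_R$. We have $\langle x,h\rangle\ge\rho\|h\|_1$ and $\|v\|_2\le\|x\|_2+\|y\|_\infty$. From $\langle y,h\rangle=\langle x,h\rangle-\langle v,P_Rh\rangle$ we obtain

$$\|y\|_\infty\big(\|h\|_1+\|P_Rh\|_2\big)\ge\rho\|h\|_1-\|x\|_2\|P_Rh\|_2 .$$

The ratio $\sqrt{\gamma e^{-\rho^2}}/\mu(\rho)$ is $O(\rho\gamma^{\epsilon/4})$, which tends to zero. By Markov's inequality, $\Lambda_{\rm s}(x,R)\ge(1-o(1))\rho$ with probability tending to one in the iterated limit, uniformly in $R$. ∎

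## V. Connections with Known Results

For flat spectra, (1) has the form of the feasibility condition that Gordon's comparison [12] gives for Gaussian matrices. Theorem 2 shows that, for the Fourier system, such a condition applies at each frequency separately.

Tree expansions for iterative algorithms appear in [13], and related diagram expansions for deterministic matrices appear in [14]. Dudeja, Sen and Lu [15] proved mean-square universality of proximal iterations for a class of matrices that includes subsampled Hadamard transforms. Their result concerns separable penalties and is close in spirit to the sampled case of Lemma 2. It gives no bound on the peak and does not treat band-limited waveforms.

The proof of Theorem 1 combines the repeated truncation of [7] with independent batches of tones, as in Gross's golfing scheme [16]. Batches of rows were recently used in [17] to obtain a linear sparsity guarantee for subsampled unitary matrices. The analytic cutoff in Lemma 1 is a standard device in the interpolation of Hardy spaces [18]. A related linear program over a random set of frequencies, with a one-sided constraint at finitely many points, computes the Lovász number of a random circulant graph [19]. Its asymptotic value was found in [20].

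## VI. Conclusion

Reserving any fixed fraction of randomly placed subcarriers removes the $\ln N$ growth of the PAPR. The optimal PAPR converges to $A_{\rm c}(\gamma)^2/(1-\gamma)$ in continuous time and to the closed form $A_{\rm s}(\gamma)^2/(1-\gamma)$ on the Nyquist samples. For small $\gamma$, both behave like $\ln(1/\gamma)$, which is the best possible for any reserved set.

We have not obtained a closed form for $A_{\rm c}$ or a rate of convergence. Whether random reservation is exactly optimal at a fixed $\gamma$ is also left open.

## Appendix A: Index Patterns on Trees

For $k\in B$, put

$$\tilde a_k=a_k1_{k\notin R},\qquad\xi_k=\frac{1_{k\notin R}-p}{\sqrt{p\gamma}},$$

and let $\xi_k=0$ outside $B$. The pairs $(\tilde a_k,\xi_k)$ are independent. For $k\in B$,

$$\mathrm E\tilde a_k=\mathrm E\xi_k=\mathrm E\tilde a_k^2=\mathrm E\xi_k\tilde a_k=0,\qquad\mathrm E\xi_k^2=1 .\tag{3}$$

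We write $\xi u$ for the signal with coefficients $\xi_ku_k$.

**Definition 2.** A *tree* is a finite rooted tree in which each non-leaf node has $2m+1$ children for some $m\ge1$. Of these children, $m+1$ are marked $+$ and $m$ are marked $-$. A *labeling* $\alpha$ assigns distinct frequencies to all nodes, subject to two rules:

- The frequency of a non-leaf node is the signed sum of those of its children.
- All leaves and all non-root nodes have frequencies in $B$. ∎

The *sign* of a leaf is the product of the marks on its path to the root. These signs sum to one. The root frequency $k(\alpha)$ is the signed sum of the leaf frequencies.

Let $M(\alpha)$ be the product of $\tilde a_k$ over positive leaves, of $\overline{\tilde a_k}$ over negative leaves, and of $\xi_k$ over nodes that are neither leaves nor the root. Here $k$ is the frequency of the node. A *tree signal* on a fixed tree with $L$ leaves is

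$$N^{-L/2}\sum_\alpha\phi(\alpha)M(\alpha)\,e_{k(\alpha)},$$

where $\phi$ is deterministic and bounded uniformly in $N$.

An *open* signal is a finite linear combination of tree signals with $L\ge3$. A *closed* signal is a finite linear combination of tree signals with $L=1$ and of signals $\xi z$ with $z$ open. In a closed signal, every node carries a centered random factor. We have the following properties.

- **(P1)** If $z$ is open, then $z_k$ is independent of $(\tilde a_k,\xi_k)$.
- **(P2)** If $u$ is open or closed, then $\mathrm E|u_k|^2\le C/N$, and $u_k=0$ for $|k|>CN$.
- **(P3)** If $g,g'$ are closed, then $\mathrm E\,g(t)g'(t')=0$ and $\mathrm E\,g(t)\overline{g'(t')}=\sum_k\mathrm E[g_k\overline{g'_k}]\,e_k(t-t')$.

Property (P1) holds because the root frequency differs from all the others. For the other two, note that by (3) a product of two monomials has nonzero mean only if each leaf is matched with a leaf of equal frequency carrying the conjugate factor. Since leaf signs sum to one, this is impossible for an unconjugated product. Moreover, each labeling is correlated with only $O(1)$ others, all having the same root frequency. At most $N^{L-1}$ labelings have a given root frequency. This proves (P2) and (P3).

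Consider a tuple of labelings of several trees. Its *pattern* is the partition of all nodes by equality of frequency. Two trees are *linked* if they share a class. A pattern is *paired* if every tree is linked to exactly one other tree.

**Lemma 4.** Suppose that the trees have $L$ leaves in total. A pattern without singleton classes arises from at most $N^{L/2}$ tuples. If it is not paired, it arises from at most $N^{(L-1)/2}$ tuples.

*Proof:* Consider one tree with $L_0$ leaves and a set $\mathcal E$ of its nodes. Send each leaf to the first node of $\mathcal E$ on its path to the root, the leaf itself included, if there is one. Let $r(\mathcal E)$ be the number of nodes reached. Select one leaf for each node reached.

If the frequencies on $\mathcal E$ are prescribed, the selected leaves are determined by the other leaves. So at most $N^{L_0-r(\mathcal E)}$ labelings remain.

Suppose that $\mathcal E\cup\mathcal F$ contains all nodes. Each leaf counts for itself, so $r(\mathcal E)+r(\mathcal F)\ge L_0$. If both sets are nonempty, then

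$$r(\mathcal E)+r(\mathcal F)\ge L_0+1 .\tag{4}$$

To see this, assume by symmetry that the root is in $\mathcal E$. If all leaves are in $\mathcal E$, use $r(\mathcal F)\ge1$. Otherwise a leaf outside $\mathcal E$ reaches a non-leaf node of $\mathcal E$, which adds one to the count.

Now order the trees. Let $\mathcal E_i$ and $\mathcal F_i$ be the nodes of tree $i$ that share a class with an earlier tree and with a later tree, respectively. They cover tree $i$. Labeling the trees in forward order bounds the number of tuples by $N^{L-\sum r(\mathcal E_i)}$. Backward order gives $N^{L-\sum r(\mathcal F_i)}$. The geometric mean of the two bounds is at most $N^{L/2}$.

If the pattern is not paired, some tree is linked to two others. Place it between them in the order and apply (4). ∎

**Lemma 5.** Let each of $u_1,\dots,u_n$ be a closed signal or the conjugate of one. Uniformly in the times $t_i$,

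$$\mathrm E\prod_iu_i(t_i)=\sum_{\text{pairings}}\ \prod_{\{i,j\}}\mathrm E\,u_i(t_i)u_j(t_j)+O(N^{-1/2}).\tag{5}$$

Moreover, the time average of any fixed polynomial in $u_1(t),\dots,u_n(t)$ has variance tending to zero.

*Proof:* Expand the product. Each term has mean $O(N^{-L/2})$, and patterns with a singleton contribute zero. By Lemma 4, unpaired patterns contribute $O(N^{-1/2})$.

In a paired pattern, different pairs use disjoint frequencies, so the mean factorizes over the pairs. Dropping this disjointness adds only tuples with unpaired patterns. This proves (5).

For the variance, apply (5) at two independent uniform times $t,t'$. By (P2), (P3) and Parseval's identity, a covariance between the two times is bounded and has mean square $O(1/N)$. Pairings that join the two times are therefore negligible. ∎

The Wick product $:\!u_1\cdots u_n\!:$ is the sum, over partial pairings, of the unpaired factors times the product of the negated covariances of the pairs [21].

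**Lemma 6.** Let $g_1,\dots,g_{2m+1}$ be closed signals, $m\ge1$, and let

$$u=\;:\!g_1\cdots g_{m+1}\,\bar g_{m+2}\cdots\bar g_{2m+1}\!:$$

be their pointwise Wick product. Then there is an open signal $z$ with $\mathrm E\|u-z\|_2^2\to0$.

*Proof:* Expand the ordinary product, and let $z'$ keep the terms in which the $2m+1$ labelings use disjoint frequencies. Apply the proof of Lemma 5 to $\mathrm E|u|^2$, $\mathrm E\,u\bar z'$ and $\mathrm E|z'|^2$.

Pairs inside a copy of $u$ are cancelled by the Wick subtraction. Pairs inside a copy of $z'$ are excluded by disjointness. So all three quantities equal, up to $o(1)$, the same sum over pairings that join the two copies. Hence $\mathrm E\|u-z'\|_2^2\to0$.

Attach the $2m+1$ trees to a new root. Obtain $z$ from $z'$ by deleting the terms in which the new root repeats the frequency of another node. Such a repetition determines one leaf outside that node's subtree, so only $O(N^{L-1})$ terms are deleted. Each is correlated with $O(1)$ others, and thus $\mathrm E\|z-z'\|_2^2=O(1/N)$. The signal $z$ is open. ∎

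## Appendix B: Proof of Lemma 2

### A. The Limiting Space

Let $\mathcal G_0$ be the span of the time shifts $x_0(\cdot+\tau)$, with $\tau$ fixed as $N$ grows. Given $\mathcal G_j$, let $\mathcal Z_j$ be the span of the open signals constructed in Lemma 6 from factors in $\mathcal G_j$. Put $\mathcal G_{j+1}=\mathcal G_0+\xi\mathcal Z_j$. These spaces increase and are shift invariant. Denote their unions by $\mathcal G$ and $\mathcal Z$.

By (P1) and (3), for $z,z'\in\mathcal Z$ and $g\in\mathcal G_0$,

$$\mathrm E\langle\xi z,\xi z'\rangle=\mathrm E\langle P_Bz,P_Bz'\rangle,\qquad\mathrm E\langle\xi z,g\rangle=0 .\tag{6}$$

The indicator of $[0,1]$ can be approximated in $L^2$ on any bounded interval by finite sums of exponentials. By (P2), $P_Bz$ is therefore approximated in mean square by fixed finite combinations of shifts of $z$. In the sampled model, $P_B$ is simply the identity.

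It follows by induction on $j$, using (6) and Lemmas 5 and 6, that $\lim_N\mathrm E\langle g,g'\rangle$ exists for all $g,g'\in\mathcal G$.

Let $\{\mathsf g:g\in\mathcal G\}$ be a circularly symmetric Gaussian family with these limiting covariances, and let $\mathsf G$ be its closed span. Call a function of this family *equivariant* if it is multiplied by $e^{i\theta}$ whenever all the variables are. Let $\mathsf S$ be the space of square-integrable equivariant functions. The Wiener chaos decomposition [21] gives

$$\mathsf S=\mathsf G\oplus\mathsf Z,$$

where $\mathsf Z$ is the closed span of the Wick products with $m+1$ plain and $m$ conjugated factors, $m\ge1$.

Time shifts preserve the law of the family, so each $\mathsf u\in\mathsf S$ defines a stationary process. By (P2), the limits of elements of $\mathcal G$ and $\mathcal Z$ have bounded spectral densities. They are dense in $\mathsf S$, so every $\mathsf u$ has a spectral density $S_{\mathsf u}$.

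Let $\Pi$ be the spectral projection onto $[0,1]$. It acts as the identity on $\mathsf G$. Let $\mathsf x$ correspond to $x_0$, so that $S_{\mathsf x}=p$ on $[0,1]$. Let $\mathsf G_0$ be the closed span of its shifts.

For $z\in\mathcal Z$ with corresponding Wick polynomial $\mathsf z$, define $J\Pi\mathsf z$ to be the Gaussian variable attached to $\xi z$. By (6), $J$ extends to an isometry from $\Pi\mathsf Z$ into $\mathsf G$ that commutes with shifts, and

$$\mathsf G=\mathsf G_0\oplus J\Pi\mathsf Z .$$

Let $\mathsf P$ be the orthogonal projection of $\mathsf S$ onto

$$\mathsf V=\{\sqrt\gamma\,\mathsf z-\sqrt p\,J\mathsf z:\ \mathsf z\in\Pi\mathsf Z\}.$$

### B. Convergence of $\Delta_N$

Write $u\rightsquigarrow\mathsf u$ if, for every $\epsilon>0$, there are $g_1,\dots,g_n\in\mathcal G$ and an equivariant polynomial $F$ in them and their conjugates such that

$$\limsup_N\mathrm E\|u-F(g)\|_2^2\le\epsilon,\qquad\|\mathsf u-F(\mathsf g)\|^2\le\epsilon .$$

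This relation is linear and closed under mean-square approximation. By Lemma 5, it implies $\|u\|_2\to\|\mathsf u\|$ in probability. We claim that it also implies

$$\pi_A(u)\rightsquigarrow\pi_A(\mathsf u),\qquad P_Ru\rightsquigarrow\mathsf P\mathsf u .\tag{7}$$

All the maps involved are 1-Lipschitz, so we may take $u=F(g)$.

For the first claim, approximate $\pi_A(F(\mathsf g))$ in $L^2$ by a polynomial in the same Gaussian variables, and average over phases to make it equivariant. By Lemma 5 and the moment convergence theorem, the approximation error at finite $N$ converges to the limiting error.

For the second claim, expand $F$ in Wick products. By Lemma 6, it suffices to treat $g\in\mathcal G_0$, $z\in\mathcal Z$ and $\xi z$. We have $1_R=\gamma-\sqrt{p\gamma}\,\xi$ on $B$, and $\xi=-\sqrt{p/\gamma}$ on $R$. Therefore

$$P_Rg=0,\qquad P_Rz=\sqrt\gamma\,(\sqrt\gamma P_Bz-\sqrt p\,\xi z),\qquad P_R\,\xi z=-\sqrt p\,(\sqrt\gamma P_Bz-\sqrt p\,\xi z).$$

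Since $P_Bz\rightsquigarrow\Pi\mathsf z$ and $\xi z\rightsquigarrow J\Pi\mathsf z$, these are exactly the formulas for $\mathsf P$. This proves (7).

Now $\Delta_N(A)$ is the minimum of $\|x_0-(b-P_Rb)\|_2$ over $\|b\|_\infty\le A$. Define

$$\Delta(A)=\min\{\|\mathsf x-(\mathsf b-\mathsf P\mathsf b)\|:\ \mathsf b\in\mathsf S,\ |\mathsf b|\le A\}.$$

Both minima are attained, by weak compactness. Projected gradient descent with unit step is the clipping iteration

$$b^{(0)}=0,\qquad b^{(j+1)}=\pi_A(x_0+P_Rb^{(j)}),$$

and likewise in $\mathsf S$. In any Hilbert space, $j$ steps of this method leave an error of at most $\|b^{(0)}-b^*\|^2/j$ in the squared objective, where $b^*$ is a minimizer [22]. In both of our problems this error is at most $A^2/j$.

By (7), the objective at step $j$ converges in probability to its counterpart in $\mathsf S$. Letting $j\to\infty$ gives $\Delta_N(A)\to\Delta(A)$.

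### C. The Zero Set of $\Delta$

Suppose that $\Delta(A)=0$. Then some $\mathsf b=\mathsf x+\sqrt\gamma\,\mathsf z-\sqrt p\,J\mathsf z$, with $\mathsf z\in\Pi\mathsf Z$, satisfies $|\mathsf b|\le A$. Let $G$ and $D$ be the processes generated by $\mathsf x-\sqrt p\,J\mathsf z$ and $\sqrt\gamma\,\mathsf z$. They are uncorrelated, $G$ is Gaussian, and on $[0,1]$

$$S_G=p(1+S_{\mathsf z}),\qquad S_D=\gamma S_{\mathsf z}.$$

Thus (1) holds, and $A$ is admissible.

Conversely, let $(G,D)$ be as in Definition 1. Replace $D$ by its conditional expectation given the process $G$, and then by the equivariant part of the result. These two operations fix $G$ and preserve the bound $|G+D|\le A$. They are orthogonal projections commuting with shifts, so they do not increase $S_D$, and $D$ remains uncorrelated with $G$. We may therefore assume that $D(0)$ is an equivariant function of $G$ with no linear part.

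Let $\mathsf b$ attain $\Delta(A)$, and put $\mathsf h=\mathsf x-(\mathsf b-\mathsf P\mathsf b)$. Then $\mathsf h\perp\mathsf V$. The first-order optimality condition gives

$$\operatorname{Re}\langle\mathsf h,\mathsf y\rangle\le\operatorname{Re}\langle\mathsf h,\mathsf x\rangle-\|\mathsf h\|^2\qquad\text{for all }\mathsf y\in\mathsf S\text{ with }|\mathsf y|\le A .\tag{8}$$

Orthogonality to $\mathsf V$ means that

$$\mathsf h=\mathsf h_0+\sqrt\gamma\,J\mathsf z+\sqrt p\,\mathsf z+\mathsf h_1,\qquad\mathsf h_0\in\mathsf G_0,\quad\mathsf z\in\Pi\mathsf Z,\quad\Pi\mathsf h_1=0 .$$

The Gaussian part $\mathsf h_0+\sqrt\gamma\,J\mathsf z$ has spectral density $S=S_{\mathsf h_0}+\gamma S_{\mathsf z}$. Filter it by $\sqrt{S_G/S}$ on $\{S>0\}$, and add $\mathsf x$ filtered by $\sqrt{S_G/p}$ on the rest of $[0,1]$. The result $\mathsf g\in\mathsf G$ generates a copy of the process $G$.

Let $\mathsf d\in\Pi\mathsf Z$ be the corresponding copy of $D(0)$. Then $\mathsf y=\mathsf g+\mathsf d$ satisfies $|\mathsf y|\le A$, and

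$$\operatorname{Re}\langle\mathsf h,\mathsf y\rangle\ge\int_0^1\Big(\sqrt{S\,S_G}-\sqrt{p\,S_{\mathsf z}S_D}\Big)d\nu .$$

By (1) and the Cauchy–Schwarz inequality,

$$\sqrt{S\,S_G}\ge\sqrt{p\,(S_{\mathsf h_0}+\gamma S_{\mathsf z})(1+S_D/\gamma)}\ge\sqrt{p\,S_{\mathsf h_0}}+\sqrt{p\,S_{\mathsf z}S_D}.$$

Hence

$$\operatorname{Re}\langle\mathsf h,\mathsf y\rangle\ge\int_0^1\sqrt{p\,S_{\mathsf h_0}}\,d\nu\ge|\langle\mathsf h_0,\mathsf x\rangle|=|\langle\mathsf h,\mathsf x\rangle| .$$

Comparison with (8) gives $\mathsf h=0$, that is, $\Delta(A)=0$. ∎

## Appendix C: Proofs of Lemmas 1 and 3

We use three classical facts [23].

- Harmonic conjugation and projection onto an interval of frequencies are bounded on $L^r$ for $1<r<\infty$, with norms depending only on $r$.
- For real $n>0$, the Fejér multiplier $F_n(k)=(1-|k|/n)_+$ has a nonnegative kernel of unit mass. Its mass at distance more than $\ell$ from the origin is at most $CN/(n\ell)$.
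- Bernstein's inequality gives $\|du/dt\|_\infty\le2\pi\|u\|_\infty$ for $u\in V_B$.

### A. Proof of Lemma 1

First let $f$ have its spectrum in $[0,N/2)$. Put $\varphi=(|f|/\lambda)^{q-1}$ and $\Phi=\exp(-\varphi-i\tilde\varphi)$, where $\tilde\varphi$ is the harmonic conjugate of $\varphi$. Then $\Phi$ has no negative frequencies, and

$$|f\Phi|=|f|e^{-\varphi}\le\lambda,\qquad|1-\Phi|\le|\varphi+i\tilde\varphi| .$$

By Hölder's inequality,

$$\|f(1-\Phi)\|_2\le C_q\|f\|_{2q}\|\varphi\|_{2q/(q-1)}=C_q\|f\|_{2q}^q/\lambda^{q-1}.$$

The multiplier $2F_N-F_{N/2}$ equals one for $|k|\le N/2$ and vanishes for $|k|\ge N$. Its norm is at most $3$ on $L^\infty$ and at most $1$ on $L^2$. Apply it to $f=f\Phi+f(1-\Phi)$. It fixes $f$ and maps both summands into $V_B$. This gives the decomposition with $\|f'\|_\infty\le3\lambda$.

A general $f$ splits at frequency $N/2$ into two parts, each with $L^{2q}$ norm at most $C_q\|f\|_{2q}$. The upper part is reduced to the case above by the map $u\mapsto e_{N-1}\bar u$. Add the two decompositions. ∎

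### B. Proof of Lemma 3

Put $\beta=\|b-P_Ib\|_2$. Filter $b$ by the trapezoid that equals one on $[\eta N,(1-\eta)N]$ and vanishes outside $(\eta N/2,(1-\eta/2)N)$. The kernel of this filter has $L^1$ norm at most some $K=K(\eta)\ge1$. The output $u$ satisfies

$$\|u\|_\infty\le KA,\qquad\|u-b\|_2\le\beta,\qquad\|du/dt\|_\infty\le2\pi KA .$$

Let $\Omega=\{t:|u(t)|>(1+\epsilon)A\}$, and let $\Omega_\ell$ be its $\ell$-neighborhood. Put $r=\epsilon/(4\pi K)$. On $\Omega_r$ we have $|u-b|\ge\epsilon A/2$, so its normalized measure satisfies $|\Omega_r|\le4\beta^2/(\epsilon A)^2$. In one dimension, $|\Omega_\ell|\le(\ell/r)|\Omega_r|$ for $\ell\ge r$.

Choose $\ell\ge r$, depending only on $\eta$ and $\epsilon$, so that the kernel of $F_{\eta N/2}$ has mass at most $1/K$ beyond distance $\ell$. Let $\chi$ be the convolution of this kernel with the indicator of the complement of $\Omega_\ell$. Then $0\le\chi\le1$ everywhere, and $\chi\le1/K$ on $\Omega$.

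The product $y=u\chi$ lies in $V_B$ and satisfies $\|y\|_\infty\le(1+\epsilon)A$. Finally,

$$\|y-u\|_2^2\le K^2A^2\|1-\chi\|_1=K^2A^2|\Omega_\ell|\le C_{\eta,\epsilon}\beta^2 .\qquad∎$$
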